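\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Short proofs of blowup estimates for the nonlinear Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Killip, Stovall, and Visan on blowup for the focusing energy-subcritical Klein--Gordon equation in dimensions $d\geq2$. Divergence of the critical Sobolev norm follows from Levine's concavity argument, applied to the distance from the solution to a fixed function. This needs no compactness and no symmetry, and it gives a logarithmic lower bound at all times near blowup. The upper bounds in light cones follow from one multiplier identity, valid for all exponents.
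\end{abstract}

\maketitle

\tableofcontents

\section{Introduction.}

We study real-valued solutions of
\begin{equation}\label{E:eqn}
u_{tt}-\Delta u+m^2u=|u|^pu,\qquad (u,u_t)(0)=(u_0,u_1).
\end{equation}
Throughout the paper,
$$
d\geq2,\qquad m\in[0,1],\qquad\text{and}\qquad p=\tfrac4{d-2s_c}\qtq{with}0<s_c<1.
$$
The number $s_c$ is the Sobolev regularity left invariant by the scaling of the massless equation. The conserved energy is
$$
E(u)=\int_{\R^d}\tfrac12|\nabla_{t,x}u|^2+\tfrac{m^2}2u^2-\tfrac1{p+2}|u|^{p+2}\,dx.
$$

\begin{definition}[Solution]
A \emph{strong solution} in a slab or a truncated light cone is a distributional solution of the equation such that $u$ and $\nabla_{t,x}u$, extended by zero, are continuous in time with values in $L^2_x$, and $u\in L^{p(d+1)/2}_{t,x}$ over compact time intervals.
\end{definition}

Killip, Stovall, and Visan \cite{KSV} proved two main theorems on blowup for \eqref{E:eqn}. One concerns the critical norm and the other the size of the solution in light cones. We give simpler proofs of both. Our only input from the theory of \eqref{E:eqn} is the classical local theory in the energy space, which is recalled in Section~\ref{S:local}.

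Section~\ref{S:critical} is devoted to the first theorem, which we obtain in a stronger form.

\begin{theorem}\label{T:sc}
Suppose the maximal-lifespan solution of \eqref{E:eqn} with data in $H^1\times L^2$ blows up at time $0<T_*<\infty$. Then
\begin{equation}\label{E:log}
\|u(t)\|_{\dot H^{s_c}}^2\geq c\log\frac{\tau_0}{T_*-t}\qtq{for all}T_*-\tau_0<t<T_*,
\end{equation}
where $c>0$ depends only on $d,p$, and $\tau_0>0$ only on $d,p,T_*,E(u)$. In particular,
\begin{equation}\label{E:limsup}
\limsup_{t\uparrow T_*}\bigl\{\|u(t)\|_{\dot H^{s_c}}+\|u_t(t)\|_{H^{s_c-1}}\bigr\}=\infty.
\end{equation}
\end{theorem}

The conclusion \eqref{E:limsup} is \cite[Theorem~1.3]{KSV}, where it is assumed that $s_c>\frac1{2d}$ and, if $s_c<\frac12$, that the data are radial. That proof rescales the solution, extracts a limit of non-positive energy through a bubble decomposition and a weak stability lemma, and excludes the limit by a truncated virial argument and the critical small data theory. None of these steps occurs here.

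The strategy of \cite{KSV} comes from Merle and Rapha\"el \cite{MR}, who proved a logarithmic lower bound for radial solutions of the Schr\"odinger equation. For radial waves in low dimensions, compactness methods also show that a bounded critical norm implies scattering \cite{Rodriguez,Shen}. Duyckaerts and Yang \cite{DY} proved that a stronger scale-invariant norm tends to infinity for non-scattering radial waves in $\R^3$. They asked whether the Sobolev norm does so too, and whether there is an explicit rate. Theorem~\ref{T:sc} answers both questions in the case of finite-time blowup from finite-energy data with $s_c<1$.

Our proof uses Levine's concavity method \cite{Levine}, with one change: we apply it to $\|u(t)-f\|_{L^2}^2$, where $f$ is an arbitrary fixed function. The outcome is that, for $T_*-t\leq\tau\leq\tau_0$, the function $u(t)$ cannot be well approximated at length scale $\tau$. Each such scale therefore contributes a fixed amount to the critical norm. As in \cite{MR}, the logarithm counts these scales.

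In Sections~\ref{S:dilation} and~\ref{S:cones} we turn to light cones. As in \cite{KSV}, time is reversed, so that the possible singularity lies at the origin.

\begin{theorem}\label{T:cone}
Let $u$ be a strong solution in $\{(t,x):0<t\leq T,\ |x|<t\}$. Then for $0<t\leq T$ and $0<t_0\leq T/2$,
\begin{align}
\int_{|x|<t/2}|u(t,x)|^2\,dx&\lesssim\begin{cases}t^{\frac{pd}{p+4}}&\text{if }s_c>\frac12,\\ t^{2s_c}&\text{if }s_c\leq\frac12,\end{cases}\label{E:mass}\\
\int_{t_0}^{2t_0}\!\!\int_{|x|<t/2}|\nabla_{t,x}u(t,x)|^2\,dx\,dt&\lesssim\begin{cases}1&\text{if }s_c>\frac12,\\ t_0^{2s_c-1}&\text{if }s_c\leq\frac12.\end{cases}\label{E:grad}
\end{align}
If $s_c\leq\frac12$, then in addition
\begin{equation}\label{E:ptwise}
\int_{|x|<t/2}|\nabla_{t,x}u(t,x)|^2\,dx\lesssim t^{2s_c-2}.
\end{equation}
The constants depend only on $d,p,T$, and the $H^1\times L^2$ norm of $(u,u_t)(T)$ on $\{|x|<T\}$.
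\end{theorem}

The bounds \eqref{E:mass} and \eqref{E:grad} are \cite[Theorem~1.4]{KSV}, and \eqref{E:ptwise} is the refinement in \cite[Theorem~9.1]{KSV}. For $m=0$ and $s_c\leq\frac12$ these estimates are due to Merle and Zaag \cite{MZ1,MZ2,MZ3}, who built on the Lyapunov functional of Antonini and Merle \cite{AM}; see \cite{Zaag} for a recent survey. For $s_c>\frac12$ there are also weighted bounds up to the edge of the cone \cite{KSV} and improved rates due to Hamza and Zaag \cite{HZ1,HZ2}, which we do not pursue.

These earlier proofs construct a Lyapunov functional and show by a separate argument that it is non-negative. They then treat the cases $s_c<\frac12$, $s_c=\frac12$, and $s_c>\frac12$ in different ways. We borrow the dilation multiplier and its weight from \cite{AM,KSV}, and the idea of averaging over the vertex of the cone from \cite{MZ2,MZ3,KSV}. A related Lorentz-invariant current appears in the Carleman estimates of Alexakis and Shao \cite{AS}. The simplification comes from averaging the multiplier before using it. It is then smooth and supported strictly inside the cone, so there is no lateral flux and no contribution from the tip. One integration by parts handles every $s_c$. Finally, we deduce \eqref{E:ptwise} from \eqref{E:grad}-type bounds by the local theory, which replaces the Gagliardo--Nirenberg bootstrap of \cite{MZ3,KSV}. Arguments of this last kind are familiar for parabolic equations; see \cite{QS}.

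\subsection{Preliminaries}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^d)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^d)$. In Sections~\ref{S:local} and~\ref{S:critical}, constants depend only on $d$ and $p$. In Sections~\ref{S:dilation} and~\ref{S:cones}, they may depend on the quantities listed in Theorem~\ref{T:cone}.

\section{Local theory.}\label{S:local}

The following facts are classical; see \cite{GV1,GV2,Kapitanski}. The constants are uniform in $m\in[0,1]$, because $m^2u$ may be counted as part of the nonlinearity.

\begin{proposition}[Well-posedness in the energy space]\label{P:lwp}\leavevmode
\begin{enumerate}
\item[(i)] Data in $H^1\times L^2$ give a unique maximal strong solution on $[0,T_*)\times\R^d$, and its energy is conserved. If $T_*<\infty$, then $(u,u_t)$ is unbounded in $H^1\times L^2$ on $[0,T_*)$.
\item[(ii)] If the norm of the data is below a threshold depending only on $d,p$, then $T_*>1$ and $\|(u,u_t)(t)\|_{H^1\times L^2}\lesssim\|(u_0,u_1)\|_{H^1\times L^2}$ for $0\leq t\leq1$.
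\item[(iii)] Two strong solutions with the same data on a ball agree in the domain of dependence of that ball, as long as both exist.
\end{enumerate}
\end{proposition}

We will use a localized and rescaled form of (ii). Set
$$
N(t,y,r):=\int_{|x-y|<r}|\nabla_{t,x}u(t,x)|^2+r^{-2}|u(t,x)|^2\,dx.
$$

\begin{lemma}\label{L:small}
There is $\eps>0$ with the following property. Let $0<\tau\leq1$ and $t_0\leq t_1\leq t_0+\tau$, and let $u$ be a strong solution in $\{t_0\leq t\leq t_1,\ |x-y|<2\tau-(t-t_0)\}$. Then
$$
N(t_0,y,2\tau)\leq\eps\tau^{2s_c-2}\quad\Longrightarrow\quad N(t_1,y,\tau)\lesssim N(t_0,y,2\tau).
$$
\end{lemma}

\begin{proof}
Passing to $\tau^{2/p}u(t_0+\tau t,y+\tau x)$ replaces $m$ by $\tau m$ and multiplies $N$ by $\tau^{2-2s_c}$. So we may assume that $\tau=1$, $t_0=0$, and $y=0$. Extend the data from $\{|x|<2\}$ to $\R^d$ with comparable $H^1\times L^2$ norm, and apply (ii) and (iii).
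\end{proof}

This gives the usual lower bound on the blowup rate (compare \cite{KSV,MZ1}).

\begin{corollary}\label{C:lower}
Let $u$ be as in Theorem~\ref{T:sc}. If $0<T_*-t\leq\min\{1,T_*\}$, then
$$
D(t):=\|\nabla_{t,x}u(t)\|_2^2+\|u(t)\|_{p+2}^{p+2}\gtrsim(T_*-t)^{2s_c-2}.
$$
\end{corollary}

\begin{proof}
Put $\tau=T_*-t$ and $\eta=\tau^{2-2s_c}D(t)$. By H\"older's inequality,
$$
\tau^{2-2s_c}N(t,y,2\tau)\lesssim\eta+\eta^{2/(p+2)}\qtq{for all}y\in\R^d.
$$
If $\eta$ were sufficiently small, Lemma~\ref{L:small} would give $N(t_1,y,\tau)\lesssim N(t,y,2\tau)$ for all $y$ and all $t_1\in[t,T_*)$. Integrating in $y$ would then bound $(u,u_t)$ in $H^1\times L^2$ on $[t,T_*)$, contrary to (i).
\end{proof}

\section{Blowup of the critical norm}\label{S:critical}

We begin with the form of the concavity argument that we need.

\begin{lemma}\label{L:ode}
Let $\gamma,A>0$ and $0<\tau\leq1$. Suppose $M\geq0$ is $C^2$ on $[-2\tau,0]$ and
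$$
M''+M\geq A\qtq{and}(1+\gamma)(M')^2\leq M(M''+M).
$$
Then $M(0)\gtrsim_\gamma A\tau^2$.
\end{lemma}

\begin{proof}
For $\delta>0$, the second hypothesis also holds for $M+\delta$. It says that $g:=(M+\delta)^{-\gamma}$ obeys $g''\leq\gamma g$. Fix $t\in[-\tau,0]$ and let $k(r):=g(t+r)+g(t-r)$ for $0\leq r\leq|t|$. Then $k''\leq\gamma k$ and $k'(0)=0$, so $k(r)/\cosh(\sqrt\gamma\,r)$ is non-increasing. Taking $r=|t|$ gives
$$
g(0)\leq2\cosh(\sqrt\gamma)\,g(t).
$$
Letting $\delta\to0$, we find that $M\lesssim_\gamma M(0)$ on $[-\tau,0]$.

Now fix a non-zero $\chi\in C^\infty_c(-1,0)$ with $\chi\geq0$. Multiply the first hypothesis by $\chi(t/\tau)$ and integrate by parts twice. This yields $A\tau\lesssim_\gamma(\tau^{-1}+\tau)M(0)$, which proves the lemma.
\end{proof}

\begin{proposition}[Failure of approximation]\label{P:approx}
Let $u$ be as in Theorem~\ref{T:sc}. There is $\tau_0=\tau_0(d,p,T_*,E(u))\in(0,T_*)$ such that
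\begin{equation}\label{E:approx}
\tau^{-2s_c}\|u(t_1)-f\|_2^2+\tau^{2-2s_c}\bigl(\|\nabla f\|_2^2+\|f\|_{p+2}^{p+2}\bigr)\gtrsim1
\end{equation}
whenever $0<T_*-t_1\leq\tau\leq\tau_0$ and $f\in H^1$ is real-valued.
\end{proposition}

\begin{proof}
Let $M(t):=\|u(t)-f\|_2^2$. Since $u\in C_tH^1\cap C^1_tL^2\cap C^2_tH^{-1}$, this function is $C^2$, with $M'=2\langle u-f,u_t\rangle$. Differentiating again and using the equation,
\begin{align*}
M''+(p+4)E(u)&=(4+\tfrac p2)\|u_t\|_2^2+\tfrac p2\|\nabla u\|_2^2+\tfrac p{p+2}\|u\|_{p+2}^{p+2}\\
&\quad+2\langle\nabla f,\nabla u\rangle-2\int f|u|^pu\,dx\\
&\quad+m^2\bigl[(2+\tfrac p2)\|u\|_2^2-2\langle u-f,u\rangle\bigr].
\end{align*}
The last line is at least $-M$. We apply Young's inequality to the second line. With $\gamma:=p/16$ and $F:=\|\nabla f\|_2^2+\|f\|_{p+2}^{p+2}$, the result is
\begin{equation}\label{E:virial}
M''+M\geq4(1+\gamma)\|u_t\|_2^2+c_1D(t)-C_1F-(p+4)E(u)
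\end{equation}
for some positive constants $c_1$ and $C_1$.

Take $\tau_0\leq\frac13\min\{1,T_*\}$. On the interval $[t_1-2\tau,t_1]$ we have $T_*-t\leq3\tau$. So Corollary~\ref{C:lower} gives $c_1D(t)\geq3A$ there, where $A:=c_2\tau^{2s_c-2}$ and $c_2=c_2(d,p)>0$. As $s_c<1$, we may shrink $\tau_0$ to ensure that $(p+4)E(u)\leq A$.

If $C_1F\geq A$, then \eqref{E:approx} holds. Otherwise \eqref{E:virial} gives
$$
M''+M\geq4(1+\gamma)\|u_t\|_2^2+A\qtq{on}[t_1-2\tau,t_1].
$$
Since $(M')^2\leq4M\|u_t\|_2^2$, Lemma~\ref{L:ode} applies. It gives $M(t_1)\gtrsim A\tau^2=c_2\tau^{2s_c}$, and again \eqref{E:approx} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sc}]
Let $\beta:=\frac{2(1-s_c)}{p+2}$. Then $0<\beta<1-s_c$ and $s_c+\beta=\frac d2-\frac d{p+2}$, so $\dot H^{s_c+\beta}$ embeds in $L^{p+2}$. Fix $t\in(T_*-\tau_0,T_*)$ and set
$$
b(\tau):=\int_{\R^d}\min\bigl\{(\tau|\xi|)^{2\beta},(\tau|\xi|)^{-2s_c}\bigr\}\,|\xi|^{2s_c}|\hat u(t,\xi)|^2\,d\xi.
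$$
Define $f$ by $\hat f=1_{\{|\xi|\leq1/\tau\}}\hat u(t)$. By Plancherel and Sobolev embedding,
\begin{gather*}
\tau^{-2s_c}\|u(t)-f\|_2^2+\tau^{2-2s_c}\|\nabla f\|_2^2\leq b(\tau),\\
\tau^{2-2s_c}\|f\|_{p+2}^{p+2}\lesssim\bigl(\tau^\beta\|f\|_{\dot H^{s_c+\beta}}\bigr)^{p+2}\leq b(\tau)^{\frac{p+2}2}.
\end{gather*}
Proposition~\ref{P:approx} therefore shows that $b(\tau)\gtrsim1$ for $T_*-t\leq\tau\leq\tau_0$. By Fubini's theorem,
\[
\bigl(\tfrac1{2\beta}+\tfrac1{2s_c}\bigr)\|u(t)\|_{\dot H^{s_c}}^2=\int_0^\infty b(\tau)\,\frac{d\tau}\tau\gtrsim\log\frac{\tau_0}{T_*-t}.\qedhere
\]
\end{proof}

\begin{remark}
For $m=0$, \cite[Theorem~5.1]{KSV} also allows $u_0\in\dot H^1\cap\dot H^{s_c}$. This case reduces to ours by a truncation used in \cite[\S2]{KSV}. Let $\chi_R$ be a smooth cutoff equal to $1$ on $\{|x|\leq R\}$ and supported in $\{|x|\leq2R\}$, and let $v$ be the solution with data $\chi_{10R}(u_0,u_1)$. For large $R$, both sets of data are small in $H^1\times L^2$ on every ball of radius $4T_*$ centred in $\{|x|\geq R\}$. By (iii) and the rescaled form of (ii), both solutions continue past $T_*$ in $\{|x|\geq R\}$. The compactly supported $v$ stays bounded in $H^1$ there, and $u=v$ for $|x|\leq8R$. Hence $v$ blows up at $T_*$ and $v=\chi_{2R}u+(1-\chi_{2R})v$. Thus $\|v(t)\|_{\dot H^{s_c}}\lesssim\|u(t)\|_{\dot H^{s_c}}+O(1)$, and $\|u(t)\|_{\dot H^{s_c}}\to\infty$.
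\end{remark}

\section{An averaged dilation identity}\label{S:dilation}

From now on, $u$ is as in Theorem~\ref{T:cone}. We write $z=(t,x)$, $\Gamma=\{|x|<t\}$, $\partial=\nabla_{t,x}$, and $w\cdot\partial u=w^\nu\partial_\nu u$. Indices are raised with the metric $\operatorname{diag}(1,-1,\dots,-1)$, and $\Box=\partial_\nu\partial^\nu$. With
$$
Q:=u_t^2-|\nabla u|^2\qtq{and}L:=\tfrac12Q-\tfrac{m^2}2u^2+\tfrac1{p+2}|u|^{p+2},
$$
we have the standard identities
\begin{equation}\label{E:cons}
\partial_\nu(\partial^\nu u\,\partial_\rho u)=\partial_\rho L\qtq{and}\partial_\nu(u\,\partial^\nu u)=Q-m^2u^2+|u|^{p+2}
\end{equation}
in the sense of distributions. The first is local conservation of energy and momentum. The second is the equation multiplied by $u$.

At our regularity, the first identity is justified as usual by mollifying in $x$. Locally, $u$ agrees with a solution given by Proposition~\ref{P:lwp}. With $r=\frac{2(d+1)}{d-1}$, the Strichartz estimates place $\partial u$ in $L^r_tH^{-1/2,r}_x$ and $|u|^pu$ in the dual space. The mollification error $[(|u|^pu)_\delta-|u_\delta|^pu_\delta]\,\partial_\rho u_\delta$ thus pairs a weakly null family with a strongly convergent one, and tends to zero.

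Next we define the weight. Let
$$
\alpha:=\max\{\tfrac12-s_c,0\},\qquad a:=\alpha+\tfrac{d-1}2=\max\{\tfrac2p,\tfrac{d-1}2\},\qquad\Psi:=(t^2-|x|^2)^\alpha1_\Gamma.
$$
Let $\mu$ be the positive, locally finite measure
$$
d\mu:=\begin{cases}\alpha(t^2-|x|^2)^{\alpha-1}1_\Gamma\,dx\,dt&\text{if }\alpha>0,\\[1mm] \frac1{2|x|}\,\delta(t-|x|)\,dx\,dt&\text{if }\alpha=0.\end{cases}
$$
Up to constants, $\Psi$ and $\mu$ are Riesz distributions \cite{Riesz}. In both cases $\supp\mu\supseteq\partial\Gamma$, and direct differentiation gives $\partial^\nu\Psi=2z^\nu\mu$. Since $\Psi$ and $\mu$ are homogeneous of degrees $2\alpha$ and $2\alpha-2$, Euler's identity yields
\begin{equation}\label{E:euler}
\partial_\nu(z^\nu\Psi)=(2a+2)\Psi\qtq{and}\Box\Psi=2\partial_\nu(z^\nu\mu)=4a\mu.
\end{equation}

\begin{lemma}[Averaged dilation identity]\label{L:identity}
Given $\phi\in C^\infty_c(\Gamma)$, define the smooth functions $H:=\phi*\Psi$ and $X^\nu:=\phi*(z^\nu\Psi)$, and let
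$$
P^\nu:=(X\cdot\partial u+aHu)\,\partial^\nu u-X^\nu L+\tfrac a2u^2\partial^\nu H.
$$
Then
\begin{equation}\label{E:identity}
\partial_\nu P^\nu=2\!\int\!\phi(z-w)\bigl[w\cdot\partial u(z)+au(z)\bigr]^2d\mu(w)+H\bigl[\tfrac{ap-2}{p+2}|u|^{p+2}+m^2u^2\bigr].
\end{equation}
\end{lemma}

\begin{proof}
Write $\{g\}:=\int\phi(z-w)g(w)\,d\mu(w)$, with $u$ and $\partial u$ always evaluated at $z$. By \eqref{E:euler} and the formula preceding it,
$$
\partial^\nu H=2\{w^\nu\},\quad\Box H=4a\{1\},\quad\partial_\nu X^\rho=\delta_\nu^\rho H+2\{w_\nu w^\rho\},\quad\partial_\nu X^\nu=(2a+2)H.
$$
Combining these with \eqref{E:cons} gives
\begin{align*}
\partial_\nu\bigl[(X\cdot\partial u)\partial^\nu u-X^\nu L\bigr]&=HQ-(2a+2)HL+2\{(w\cdot\partial u)^2\},\\
\partial_\nu\bigl[aHu\,\partial^\nu u\bigr]&=aH(Q-m^2u^2+|u|^{p+2})+2au\{w\cdot\partial u\},\\
\partial_\nu\bigl[\tfrac a2u^2\partial^\nu H\bigr]&=2au\{w\cdot\partial u\}+2a^2u^2\{1\}.
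\end{align*}
When we add these, the terms $HQ$ cancel and the braces combine into a square.
\end{proof}

Note that $ap\geq2$, with strict inequality if $s_c>\frac12$. So for $\phi\geq0$, every term on the right of \eqref{E:identity} is non-negative.

\begin{proposition}\label{P:spacetime}
Let $K_\lambda:=\{\frac\lambda2\leq t\leq\lambda,\ |x|\leq\frac34t\}$. For $0<\lambda\leq T$,
\begin{equation}\label{E:H1}
\iint_{K_\lambda}|\partial u|^2+\lambda^{-2}u^2\,dx\,dt\lesssim\lambda^{-2\alpha}.
\end{equation}
If $s_c>\frac12$, then also $\iint_{K_\lambda}|u|^{p+2}\,dx\,dt\lesssim1$.
\end{proposition}

\begin{proof}
Fix a non-negative $\phi_1\in C^\infty_c(\Gamma\cap\{t<\frac78\})$ that is positive on $K_{3/4}$ and has integral $1$. We apply Lemma~\ref{L:identity} with $\phi(z)=\lambda^{-d-1}\phi_1(z/\lambda)$. Then $H$ and $X$ are supported in $\supp\phi+\overline\Gamma$, which meets $\{t\leq T\}$ in a compact subset of $\Gamma$. Hence
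\begin{equation}\label{E:div}
\iint_{t<T}\text{RHS\eqref{E:identity}}\,dx\,dt=\int P^0(T,x)\,dx.
\end{equation}

We first bound the right side of \eqref{E:div}. At time $T$, the convolutions involve only points $w$ with $T/8\leq w^0\leq T$. Thus $H$ and $X$ are bounded uniformly in $\lambda$. By \eqref{E:euler},
$$
\partial_t\Psi=(d+2\alpha)\tfrac1t\Psi-\nabla\cdot\bigl(\tfrac xt\Psi\bigr)\qtq{for}t>0.
$$
So $\partial_tH(T)$ is a bounded function plus the spatial divergence of a bounded vector field, both compactly supported in $\{|x|<T\}$. An integration by parts then bounds $\int u^2\partial_tH\,dx$ by $\int_{|x|<T}u^2+|u||\nabla u|\,dx$. The other terms of $P^0$ are controlled by the $H^1\times L^2$ norm at time $T$, using Sobolev embedding. Therefore RHS\eqref{E:div} $\lesssim1$.

For the left side, take $z=(t,x)\in K_1$ and consider the quadratic form
$$
q_z(\xi,\eta):=\int\phi_1(z-w)(w\cdot\xi+a\eta)^2\,d\mu(w),\qquad(\xi,\eta)\in\R^{1+d}\times\R.
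$$
Write $x=|x|\omega$ with $|\omega|=1$, and put $w_0=\frac t4(1,\omega)\in\partial\Gamma$. Then $z-w_0\in K_{3/4}$, so $\phi_1(z-w)>0$ for $w$ near $w_0$. If $q_z(\xi,\eta)=0$, then the affine function $w\mapsto w\cdot\xi+a\eta$ vanishes on an open piece of the cone $\partial\Gamma$. As $d\geq2$, no such piece lies in a hyperplane, and so $(\xi,\eta)=0$. Thus $q_z$ is positive definite. Likewise $\phi_1*\Psi(z)>0$. By continuity and compactness, both statements hold uniformly for $z\in K_1$.

Rescaling, we find that on $K_\lambda$ we have $H\gtrsim\lambda^{2\alpha}$, while the first term of RHS\eqref{E:identity} equals
$$
2\lambda^{2\alpha-2}q_{z/\lambda}(\lambda\partial u,u)\gtrsim\lambda^{2\alpha}\bigl(|\partial u|^2+\lambda^{-2}u^2\bigr).
$$
Both claims now follow from \eqref{E:div}; recall that $\alpha=0$ and $ap>2$ when $s_c>\frac12$.
\end{proof}

\section{Bounds in light cones}\label{S:cones}

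We now prove Theorem~\ref{T:cone}.

\begin{proof}[Proof of \eqref{E:mass} and \eqref{E:grad}]
The bound \eqref{E:grad} is contained in \eqref{E:H1} with $\lambda=2t_0$.

For \eqref{E:mass}, note that the cylinder $[\frac34\lambda,\lambda]\times\{|x|<\frac\lambda2\}$ lies in $K_\lambda$. The fundamental theorem of calculus in $t$, Cauchy--Schwarz, and \eqref{E:H1} give, for $q\geq2$,
$$
\int_{|x|<\lambda/2}|u(\lambda,x)|^q\,dx\lesssim\iint_{K_\lambda}|u|^{q-1}\bigl(\lambda^{-1}|u|+|u_t|\bigr)\lesssim\lambda^{-\alpha}\Bigl(\iint_{K_\lambda}|u|^{2q-2}\Bigr)^{1/2}.
$$
If $s_c\leq\frac12$, take $q=2$. By \eqref{E:H1}, the right side is $O(\lambda^{1-2\alpha})=O(\lambda^{2s_c})$. If $s_c>\frac12$, take $q=\frac{p+4}2$, so that $2q-2=p+2$. The right side is then $O(1)$ by Proposition~\ref{P:spacetime}, and H\"older's inequality gives
\[
\int_{|x|<\lambda/2}|u(\lambda,x)|^2\,dx\lesssim\lambda^{d(1-2/q)}=\lambda^{\frac{pd}{p+4}}.\qedhere
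\]
\end{proof}

\begin{proof}[Proof of \eqref{E:ptwise}]
Let $s_c\leq\frac12$, $0<\lambda\leq T$, and $|y|\leq\lambda/2$. Put $z_0=(\lambda,y)$ and $\theta=\min\{\frac1{25},\frac1T\}$. Hardy's inequality in dimension $d+1\geq3$ gives
$$
\iint_{K_\lambda}\frac{u^2}{|z-z_0|^2}\lesssim\iint_{K_\lambda}|\partial u|^2+\lambda^{-2}u^2.
$$
(To see this, rescale to $\lambda=1$ and extend $u$ from $K_1$ to $H^1(\R^{1+d})$.) The points $z=(\lambda-\tau,x)$ with $0<\tau\leq\theta\lambda$ and $|x-y|<2\tau$ lie in $K_\lambda$ and satisfy $|z-z_0|\leq\sqrt5\,\tau$. So by \eqref{E:H1},
$$
\int_0^{\theta\lambda}N(\lambda-\tau,y,2\tau)\,d\tau\leq C\lambda^{2s_c-1}.
$$
On the other hand, let $\eps$ be as in Lemma~\ref{L:small} and set $\kappa:=\theta e^{-2C/\eps}$. Since $s_c\leq\frac12$,
$$
\int_{\kappa\lambda}^{\theta\lambda}\eps\tau^{2s_c-2}\,d\tau\geq\eps\lambda^{2s_c-1}\log(\theta/\kappa)=2C\lambda^{2s_c-1}.
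$$
Hence $N(\lambda-\tau,y,2\tau)\leq\eps\tau^{2s_c-2}$ for some $\tau\in[\kappa\lambda,\theta\lambda]$. As $\tau\leq1$, Lemma~\ref{L:small} yields
$$
\int_{|x-y|<\kappa\lambda}|\nabla_{t,x}u(\lambda,x)|^2\,dx\leq N(\lambda,y,\tau)\lesssim(\kappa\lambda)^{2s_c-2}.
$$
The ball $\{|x|<\lambda/2\}$ is covered by $O(\kappa^{-d})$ such balls, and $\kappa$ does not depend on $\lambda$. This proves \eqref{E:ptwise} and completes the proof of Theorem~\ref{T:cone}.
\end{proof}

\end{document}
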